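\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Propagation or extinction in bistable equations: arbitrary fragmentation indices and the role of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study bistable reaction-diffusion equations in $\R^N$ starting from the indicator function of a bounded set. Alfaro, Hamel and Roques found two sets of equal measure such that the one with the larger Fraenkel asymmetry invades, while the other goes extinct. We determine all the measures for which this happens, and we then treat arbitrary scale-invariant indices. For a $C^1$-open and dense set of nonlinearities, monotonicity fails for every index that does not attain its supremum, and no finite family of continuous indices, together with the measure, determines the outcome. Moreover, the dilations of a single set can switch between extinction and invasion any number of times, which answers a question of the same authors. Genericity cannot be removed: for some nonlinearities with a small Allee threshold, every set has a unique critical dilation and one continuous index decides the outcome.
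\end{abstract}

\section{Introduction}

We are interested in how the shape of the initial datum affects the fate of the solution of
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u)\ \text{ in }(0,+\infty)\times\R^N,\qquad u(0,\cdot)=v,
\end{equation}
where $N\ge1$ and $f\in C^1([0,1])$ is bistable with positive mass:
\begin{equation}\label{bi}
\left\{\begin{array}{l}
f(0)=f(1)=0,\quad f'(0)<0,\quad f'(1)<0,\quad \int_0^1f>0,\\[3pt]
\exists\,\theta\in(0,1),\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\quad f'(\theta)>0.
\end{array}\right.
\end{equation}
In population dynamics $\theta$ is an Allee threshold, and $v=\1_E$ describes a founding population occupying a region $E$.

\subsubsection*{Notations}

A \emph{set} always means a bounded Borel subset of $\R^N$ of positive Lebesgue measure $\lambda$, and it is identified with its indicator function. We put $d_1(E,F):=\|\1_E-\1_F\|_{L^1}$, and $B_R$ is the open ball of radius $R$ centered at $0$. A \emph{cluster} is a finite union of open balls with pairwise disjoint closures.

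Let $X$ be the class of compactly supported measurable functions $v:\R^N\to[0,1]$. We write $v^\mu:=v(\cdot/\mu)$, so that $(\1_E)^\mu=\1_{\mu E}$. The solution of~\eqref{eq} at time $t$ is $S_tv$, the heat semigroup is $P_t$, and $L:=\max|f'|$. A datum $v\in X$ belongs to $\E$ (extinction) if $S_tv\to0$ uniformly as $t\to+\infty$, to $\I$ (invasion) if $S_tv\to1$ locally uniformly, and to $\T$ (threshold) if $S_tv$ converges uniformly to a positive steady state vanishing at infinity.

\subsubsection*{Earlier results}

Sharp thresholds along monotone families of data go back to Zlato\v s~\cite{Z} and Du and Matano~\cite{DM} for $N=1$, and to Pol\'a\v cik~\cite{P} in any dimension. We use the following facts, for which we refer to~\cite{AW,P} and to the account in~\cite[Section~1]{AHR}.
\begin{itemize}
\item[(P1)] $X=\E\cup\T\cup\I$.
\item[(P2)] If $v\le w$ belong to $X$ and are not equal a.e., then $v\in\E$ or $w\in\I$.
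\item[(P3)] If $\alpha\in(\theta,1]$, then $\alpha\1_{B_R}\in\I$ for all large $R$.
\end{itemize}
We call $R_1$ the radius for which $B_{R_1}\in\T$.

Much less is known about data that are not ordered. Garnier, Roques and Hamel~\cite{GRH} studied unions of two intervals. Alfaro, Hamel and Roques~\cite{AHR} measured fragmentation by two scale-invariant indices $\delta_1$ and $\delta_H$, recalled in Section~\ref{s2}. Their main result~\cite[Theorem~3.6]{AHR} provides sets $E_1\in\I$ and $E_2\in\E$ with some common measure and with $0<\delta_1(E_2)<\delta_1(E_1)$. They also showed non-monotonicity for $\delta_H$, and they expected it to hold for a large class of indices. In addition, they proved in~\cite[Proposition~3.2]{AHR} that
\begin{itemize}
\item[(P4)] for every set $E$, one has $\mu E\in\I$ for all large $\mu$,
\end{itemize}
and they asked whether there is always exactly one $\mu$ with $\mu E\in\T$, as is the case for star-shaped sets.

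Since then, Nadin~\cite{N} has described the first-order effect of a perturbation of a threshold datum by means of an adjoint problem. Alfaro, Du, Hamel and Roques~\cite{ADHR} have shown, for $N=1$ and data $\alpha\1_E$ of large amplitude, with strong absorption above the state~$1$, that a fragmented set can invade while the interval of the same length does not. To our knowledge, the questions on general indices and on dilations have remained open.

\subsubsection*{Aim and organization of the paper}

We show that these two questions are governed by the same property of $f$, and that both answers occur in every dimension. Section~\ref{s2} introduces general indices. The results are stated in Section~\ref{s3} and proved in Section~\ref{s4}.

\section{General fragmentation indices}\label{s2}

For a set $E$, let $R_E$ be the radius of the balls of measure $\lambda(E)$, and let $\rho_E$ be the least radius of a ball containing $E$ up to a null set. The indices of~\cite{AHR} are
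$$\delta_1(E)=1-\max_{x\in\R^N}\frac{\lambda(E\cap(x+B_{R_E}))}{\lambda(E)},\qquad
\delta_H(E)=\min_{x\in\R^N}\frac{d_H(E,x+B_{R_E})}{\rho_E+R_E},$$
where $d_H$ is the essential Hausdorff distance. By~\cite[Section~2]{AHR}, both range in $[0,1)$, have supremum $1$ and vanish exactly on balls, and
\begin{equation}\label{dH}
\delta_H(E)\ge\frac{\rho_E-R_E}{\rho_E+R_E}.
\end{equation}

We retain only their scale invariance. An \emph{index} is any real-valued function $\delta$ of sets such that $\delta(\mu E)=\delta(E)$ for all $\mu>0$. It is \emph{regular} if, on clusters with given centers, it depends continuously on the radii. Every $d_1$-continuous index is regular. So are $\delta_H$ and the normalized Wasserstein distances to balls suggested in~\cite{AHR}. A \emph{reversal of measure $m$} for $\delta$ is a pair of sets such that
$$\lambda(E_1)=\lambda(E_2)=m,\qquad \delta(E_2)<\delta(E_1),\qquad E_1\in\I,\qquad E_2\in\E.$$

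The equation itself defines an index. Let
$$m_*:=\inf\{\lambda(E):E\in\I\},\qquad m_c(E):=\inf\{\lambda(\mu E):\mu>0,\ \mu E\in\I\}.$$
One has $0<m_*\le m_c(E)<+\infty$ by Lemma~\ref{basic} below and (P4). Hence
$$\delta_f(E):=1-\frac{m_*}{m_c(E)}$$
is an index with values in $[0,1)$, invariant under rigid motions. The property of $f$ and $N$ on which everything depends is the following:
\begin{equation}\label{D}\tag{D}
\text{there are a set }A\in\I\text{ and a number }\bar\mu>1\text{ such that }\bar\mu A\in\E.
\end{equation}

\section{Influence of fragmentation and dilations on the large-time behavior}\label{s3}

We begin with the exact range of measures for the indices of~\cite{AHR}.

\begin{theorem}\label{tmass}
Assume~\eqref{bi}. The index $\delta_1$ has a reversal of measure $m$ if and only if $m>m_*$. More precisely, for all $m>m_*$ and $\eps>0$, there are sets $E_1\in\I$ and $E_2\in\E$ of measure $m$ such that
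$$0<\delta_1(E_2)<\delta_1(E_1),\qquad 0<\delta_H(E_2)<\delta_H(E_1),$$
together with $\delta_1(E_2)<1-\theta$ and $\delta_1(E_1)>1-m_*/m-\eps$.
\end{theorem}

The gap $\delta_1(E_1)-\delta_1(E_2)$ can thus be made at least $\theta-o(1)$ as $m\to+\infty$. Our main result is an alternative, valid for every $f$, concerning all indices at once.

\begin{theorem}\label{tmain}
Assume~\eqref{bi}. If~\eqref{D} holds, then:
\begin{itemize}
\item[(i)] every index that does not attain its supremum has reversals of arbitrarily large measure;
\item[(ii)] for any regular indices $\delta^1,\dots,\delta^n$, there are clusters $E_1\in\I$ and $E_2\in\E$, of equal and arbitrarily large measure, such that $\delta^k(E_1)=\delta^k(E_2)$ for $k=1,\dots,n$;
\item[(iii)] for every $n\ge1$ there is $q>1$ with the following property: for every $I\subset\{0,\dots,n\}$, some cluster $E$ satisfies $q^jE\in\I$ for $j\in I$ and $q^jE\in\E$ for $j\in\{0,\dots,n\}\setminus I$.
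\end{itemize}
If~\eqref{D} fails, then:
\begin{itemize}
\item[(iv)] a set $E$ belongs to $\I$ if and only if $\delta_f(E)<1-m_*/\lambda(E)$. The index $\delta_f$ has no reversal and does not attain its supremum. Every $d_1$-continuous index without reversal is a nondecreasing function of $\delta_f$.
\end{itemize}
\end{theorem}

In (i), the index may be discontinuous and may depend on $f$. Some restriction is needed, since constant indices have no reversal. If $\delta$ is positive away from balls, then $\delta(E_2)>0$ as in~\cite{AHR}, because large balls invade. Part (ii) rules out every criterion, monotone or not, built from the measure and finitely many regular indices. By (iii), the set $\{\mu>0:\mu E\in\T\}$ can have arbitrarily many connected components.

It remains to see when each case occurs.

\begin{theorem}\label{tgen}
In every dimension, \eqref{D} holds on an open and dense subset of the class~\eqref{bi}, for the $C^1$ topology. It holds whenever $f''(\theta)$ exists and is negative. It also holds for $f(s)=s(1-s)(s-\theta)$ with $4/9<\theta<1/2$.
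\end{theorem}

One might now expect (i)--(iii) to hold for every bistable $f$. This is false.

\begin{theorem}\label{texc}
Let $\gamma:=\min(1,2/N)$ and $f(s)=s(1-s)(s^\gamma-\theta^\gamma)$. If $\theta>0$ is small enough, depending on $N$ only, then
\begin{equation}\label{mono}
v\in X\setminus\E,\ \ \mu>1\quad\Longrightarrow\quad v^\mu\in\I.
\end{equation}
Thus~\eqref{D} fails, every set has exactly one dilation in $\T$, and $\delta_f$ is $d_1$-continuous. Furthermore, for each $M>\lambda(B_{R_1})$, there is a $d_1$-continuous index without reversal of measure larger than $M$ which is invariant under rigid motions, ranges in $[0,1)$, has supremum $1$ and vanishes exactly on balls.
\end{theorem}

For $N\le2$, both cases of Theorem~\ref{tmain} therefore occur within the usual cubic family. We do not have an explicit characterization of~\eqref{D} in terms of $f$, and we do not locate the transition for the cubic. Nor do we address whether balls have the least measure among threshold sets.

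\section{Proofs of the results}\label{s4}

\subsection{Stability, homogenization and distant components}

For measurable $v,w:\R^N\to[0,1]$, the maximum principle gives
\begin{equation}\label{mp}
|S_tv-S_tw|\le e^{Lt}P_t|v-w|,\quad e^{-Lt}P_tv\le S_tv\le e^{Lt}P_tv,\quad |S_tv-P_tv|\le Lt.
\end{equation}
In $X$, we write $v_n\rightharpoonup v$ for weak-$*$ convergence in $L^\infty$ with supports in a common ball. This implies $v_n^\mu\rightharpoonup v^\mu$ for each $\mu>0$. The next lemma puts in general form some arguments of~\cite{AHR,GRH}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Let $v_n,v\in X$, with $v_n\to v$ in $L^1$ or $v_n\rightharpoonup v$. If $v\in\E$ (resp.\ $\I$), then $v_n\in\E$ (resp.\ $\I$) for large $n$.
\item[(b)] If $v\in X\setminus\{0\}$ vanishes outside a ball $B$, there are clusters $A_n\subset B$ with $\1_{A_n}\rightharpoonup v$.
\item[(c)] One has $m_*>0$, $\int v\ge m_*$ for all $v\in X\setminus\E$, and $\lambda(E)>m_*$ for all sets $E\in\I$.
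\item[(d)] If the sets $A_1,\dots,A_k$ are in $\E$, then $\bigcup_i(x_i+A_i)\in\E$ when $\min_{i\ne j}|x_i-x_j|$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $\tau>0$, $P_\tau v_n\to P_\tau v$ uniformly. By~\eqref{mp}, $\limsup_n\|S_tv_n-S_tv\|_\infty\le2L\tau e^{Lt}$ for $0<\tau<t$, so $S_tv_n\to S_tv$ uniformly. Now $v\in\E$ if and only if $\sup S_tv<\theta$ for some $t>0$. With $\alpha<1$ and $R$ fixed as in (P3), $v\in\I$ if and only if $\inf_{B_R}S_tv>\alpha$ for some $t>0$. Both conditions pass to $v_n$.

(b) In each cube $Q$ of a fine grid, choose a subset of $Q\cap B$ of measure $\int_Qv$. The resulting sets converge weakly to $v$. Each of them is a $d_1$-limit of clusters in $B$, by outer regularity and Vitali's covering theorem.

(c) The bound $S_1v\le e^L(4\pi)^{-N/2}\int v$ gives $m_*>0$. If $v\notin\E$, an arbitrarily small increase puts $v$ in $\I$ by (P2), and (a)--(b) give $\int v\ge m_*$. By (a), a set in $\I$ stays in $\I$ after a small part is removed.

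(d) Choose $T$ with $S_T\1_{A_i}\le\theta/2$ for all $i$. Given $x$, let $x_j$ be closest to $x$ among the points $x_i$. By~\eqref{mp}, the solution issued from the union is bounded at $(T,x)$ by
$\theta/2+e^{LT}\sum_{i\ne j}P_T\1_{A_i}(x-x_i)$.
Since $|x-x_i|\ge|x_i-x_j|/2$, this is at most $3\theta/4$ when the points are far apart.
\end{proof}

\emph{Adding dust} to a set $A$ means adding many equal balls, of prescribed total measure, far from $A$ and from each other. By (c) and (d), this can be done so that finitely many given dilations of $A$ lying in $\E$ remain in $\E$.

\subsection{The cost of a fast oscillation}

The key step is to show that an oscillation of wavelength $2\pi\ell$, placed at a suitable level, acts like a loss of mass of order $\ell^2$. High-frequency perturbations were used in~\cite{MNT} to derive optimality conditions at a finite time. To reach $t=+\infty$ with $f$ merely $C^1$, we compare with a time shift of the unperturbed solution, in place of the adjoint method of~\cite{N}. This relies on the following lemma.

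\begin{lemma}\label{far}
Let $w\in X\setminus\{0\}$ and $u(t,\cdot)=S_tw$. Then $\partial_tu/u\to+\infty$ as $|x|\to+\infty$, uniformly for $t\in[1/2,2]$.
\end{lemma}

\begin{proof}
Take $t_n\in[1/2,2]$ and $|x_n|\to+\infty$ with $x_n/|x_n|\to\nu$. Put
$$k_n:=\frac{|x_n|}{2t_n},\qquad U_n(\tau,y):=\frac{u(t_n+\tau/k_n^2,\,x_n+y/k_n)}{u(t_n,x_n)}.$$
The heat kernel $\Gamma$ satisfies
$$\frac{\Gamma(t_n+\tau/k_n^2,\,x_n+y/k_n-\xi)}{\Gamma(t_n,x_n-\xi)}\longrightarrow e^{\tau-\nu\cdot y},$$
locally uniformly in $(\tau,y,\xi)$. By~\eqref{mp}, there is $C$ such that $C^{-1}\le U_ne^{-\tau+\nu\cdot y}\le C$ on each compact set, for large $n$. Moreover $(\partial_\tau-\Delta)U_n=F_n(U_n)$, where $F_n(0)=0$ and $F_n$ is $L/k_n^2$-Lipschitz. By interior $L^p$ and Schauder estimates, a subsequence converges in $C^{1,2}_{loc}(\R\times\R^N)$ to a solution $U$ of the heat equation. The function $V:=Ue^{-\tau+\nu\cdot y}$ is a bounded entire solution of $\partial_\tau V=\Delta V-2\nu\cdot\nabla V$. By Liouville's theorem in a moving frame, $V\equiv V(0,0)=1$. Hence $(\partial_tu/u)(t_n,x_n)=k_n^2\,\partial_\tau U_n(0,0)\sim k_n^2$ along the subsequence, which proves the lemma.
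\end{proof}

Let $s_0\in(\theta,1)$ be the largest point where $f$ attains its maximum, and let $r_0:=\min(s_0,1-s_0)$. Denote by $\langle\cdot\rangle$ the mean of a $2\pi$-periodic function of $y\in\R$, and set
$$J(r):=\int_0^{+\infty}\big\langle f(s_0)-f(s_0+re^{-\tau}\cos y)\big\rangle\,d\tau,\qquad 0\le r<r_0.$$
The function $J$ is Lipschitz continuous, $J(0)=0$, and $J(r)>0$ for $r>0$.

\begin{proposition}\label{osc}
Let $w\in X$ be equal to $s_0$ in an open ball $B$. Let $\zeta\in C_c^\infty(B)$ satisfy $0\le\zeta<r_0$ and $\zeta\not\equiv0$. For $\kappa\in\R$, put
$$w_{\ell,\kappa}:=w+\zeta\cos(x_1/\ell)+\kappa\,\ell^2J(\zeta).$$
If $\kappa>1$ and $w\notin\E$, then $w_{\ell,\kappa}\in\I$ for all small $\ell>0$. If $\kappa<1$ and $w\notin\I$, then $w_{\ell,\kappa}\in\E$ for all small $\ell>0$.
\end{proposition}

\begin{proof}
For small $\ell$, $w_{\ell,\kappa}\in X$. Let $u$ and $u_\ell$ be the solutions issued from $w$ and $w_{\ell,\kappa}$. Let $\sigma=\pm1$ be the sign of $\kappa-1$, and $h:=(\kappa-1)J(\zeta)$. We extend $f$ by $0$ outside $[0,1]$. Constants are independent of $\ell$, and the terms $o(1)$, as $\ell\to0$, are uniform in $x\in\R^N$.

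\emph{Step 1: the initial layer.} Let $\phi_\ell(t):=P_t(\zeta\cos(x_1/\ell))$. Up to a constant factor, this is the real part of $\int\widehat\zeta(\xi)e^{-t|\xi+e_1/\ell|^2}e^{ix\cdot(\xi+e_1/\ell)}d\xi$. Splitting the integral at $|\xi|=1/(2\ell)$ gives
\begin{equation}\label{fou}
\|\phi_\ell(t)\|_\infty\le Ce^{-t/(4\ell^2)}+C\ell^3.
\end{equation}
Dominated convergence gives $\phi_\ell(\ell^2\tau)=e^{-\tau}\zeta\cos(x_1/\ell)+o(1)$ for each fixed $\tau>0$. The function $Y_\ell:=\ell^{-2}(u_\ell-u-\phi_\ell)$ solves
$$\partial_tY_\ell=\Delta Y_\ell+c_\ell Y_\ell+\ell^{-2}g_\ell,\qquad Y_\ell(0)=\kappa J(\zeta),$$
where $|c_\ell|\le L$ and $g_\ell:=f(u+\phi_\ell)-f(u)$. By~\eqref{fou},
\begin{equation}\label{src}
\int_0^1\ell^{-2}\|g_\ell(t)\|_\infty dt\le C,\qquad\int_\ell^1\ell^{-2}\|g_\ell(t)\|_\infty dt\to0.
\end{equation}
Thus $|Y_\ell|\le C$ for $t\le1$, and Duhamel's formula at time $t=\ell$ reads
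$$Y_\ell(\ell)=\kappa J(\zeta)+\int_0^{1/\ell}P_{\ell-\ell^2\tau}\big[g_\ell(\ell^2\tau)\big]\,d\tau+o(1).$$
Fix $\tau>0$. Since $u(\ell^2\tau)\to s_0$ uniformly on the support of $\zeta$, we have
$$g_\ell(\ell^2\tau,x)=G(x,x_1/\ell)+o(1),\qquad G(x,y):=f(s_0+\zeta(x)e^{-\tau}\cos y)-f(s_0).$$
The function $G$ is Lipschitz in $x$ and periodic in $y$. Freezing its first variable shows that $P_t$ maps $G(x,x_1/\ell)$ to $\langle G(x,\cdot)\rangle+O(\sqrt t+e^{-t/\ell^2})$. We use this with $t=\ell-\ell^2\tau$ and integrate in $\tau$, the tail of the integral being controlled by~\eqref{fou}. This yields $Y_\ell(\ell)=h+o(1)$.

Put $z_\ell:=\ell^{-2}(u_\ell(1)-u(1))$. Since $\sigma h=|h|$, the maximum principle on $[\ell,1]$ and~\eqref{fou}--\eqref{src} give
\begin{equation}\label{core}
|z_\ell|\le C,\qquad\sigma z_\ell\ge e^{-L}P_1|h|-o(1).
\end{equation}

\emph{Step 2: the tails.} Choose an open ball $B'$ containing the support of $\zeta$, with $\overline{B'}\subset B$. On $(0,1]\times\partial B'$ one has $|\phi_\ell|\le C\ell^2$, by Gaussian decay for $t\le\ell$ and by~\eqref{fou} for $t\ge\ell$. Hence $|u_\ell-u|\le C\ell^2$ there. Also, $P_tw$ is bounded below by a positive constant on $(0,1]\times\overline{B'}$, and $u_\ell-u$ vanishes initially outside $B'$. The maximum principle gives $|u_\ell-u|\le C\ell^2e^{Lt}P_tw$ outside $B'$, for $t\le1$. With~\eqref{mp}, and with~\eqref{core} inside $B'$, we get $C_1>0$ such that
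\begin{equation}\label{tail}
|z_\ell|\le C_1u(1)\quad\text{in }\R^N.
\end{equation}

\emph{Step 3: a time shift.} By Lemma~\ref{far}, there is $R$ such that $\partial_tu\ge0$ for $|x|\ge R$ and $t\in[1/2,2]$. Choose $\eta>0$ with
$$\eta\sup_{[1/2,2]\times B_R}|\partial_tu|\le\frac{e^{-L}}2\inf_{B_R}P_1|h|.$$
Then choose $R'>R$ such that $\partial_tu\ge(2C_1/\eta)u$ for $|x|\ge R'$ and $t\in[1/2,2]$. We claim that, for small $\ell$,
\begin{equation}\label{shift}
\sigma\big[u_\ell(1)-u(1-\sigma\eta\ell^2)\big]\ge0\quad\text{in }\R^N.
\end{equation}
The left-hand side equals $\ell^2(\sigma z_\ell+d_\ell)$, where $d_\ell:=\sigma\ell^{-2}[u(1)-u(1-\sigma\eta\ell^2)]$ is $\eta$ times a time average of $\partial_tu$. For $|x|<R$, the claim follows from~\eqref{core} and the choice of $\eta$. For $R\le|x|\le R'$, it follows from~\eqref{core} and $d_\ell\ge0$. For $|x|\ge R'$, integrating the inequality on $\partial_tu/u$ gives
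$$d_\ell\ge\ell^{-2}\big(1-e^{-2C_1\ell^2}\big)u(1)\ge C_1u(1),$$
and~\eqref{tail} applies.

By~\eqref{shift} and comparison, $w_{\ell,\kappa}\notin\E$ in the first case of the proposition, and $w_{\ell,\kappa}\notin\I$ in the second. The same holds with $(1+\kappa)/2$ in place of $\kappa$. As $w_{\ell,\kappa}$ increases with $\kappa$, (P2) concludes the proof.
\end{proof}

\subsection{The range of measures: proof of Theorem~\ref{tmass}}

If $m\le m_*$, no set of measure $m$ invades, by Lemma~\ref{basic}(c). Let $m>m_*$, and let $B$ be a ball of measure $m$. We claim that some $v\in\E$ vanishing outside $B$ satisfies $\int v>\max(\theta m,m_*)$. It suffices to exceed each of the two numbers separately.

The strong maximum principle gives $\theta\1_B\in\E$, so $\alpha\1_B\in\E$ for some $\alpha>\theta$. This deals with $\theta m$. If $B\notin\I$, then $\alpha\1_B\in\E$ for all $\alpha<1$, which deals with $m_*$. If $B\in\I$, take a ball $B'\subset B$ so small that $\alpha\1_{B\setminus B'}+s_0\1_{B'}$ is in $\E$ for $\alpha=0$ and in $\I$ for $\alpha=1$. Some intermediate $\alpha$ gives a datum $w\in\T$, and $\int w\ge m_*$. Apply Proposition~\ref{osc} in $B'$. For small $\ell$, we get $w_{\ell,1/2}\in\E$ and
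$$\int w_{\ell,1/2}=\int w+\frac{\ell^2}2\int J(\zeta)+O(\ell^3)>m_*.$$
The claim is proved.

By Lemma~\ref{basic}, there is a set $A_2\subset B$ in $\E$ with $\max(\theta m,m_*)<\lambda(A_2)<m$. Adding dust yields $E_2\in\E$ of measure $m$, which is not a ball. Thus
$$0<\delta_1(E_2)\le1-\lambda(A_2)/m,\qquad0<\delta_H(E_2)<1.$$
Next take a set $A_1\in\I$ with $\lambda(A_1)<\min(\lambda(A_2),m_*+\eps m)$. Complete it to a set $E_1\in\I$ of measure $m$ with balls of measure at most $\lambda(A_1)$. When these are far from $A_1$ and from each other, a ball of measure $m$ meets at most one of the pieces, so $\delta_1(E_1)\ge1-\lambda(A_1)/m$. By~\eqref{dH}, moving them further ensures $\delta_H(E_1)>\delta_H(E_2)$.\qed

\subsection{Arbitrary indices: proof of Theorem~\ref{tmain}}

We first turn~\eqref{D} into a set that invades at only one of many nearby scales.

\begin{lemma}\label{window}
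Assume~\eqref{D} and let $n\ge1$. There are $q>1$ and a cluster $F\in\I$ such that $q^jF\in\E$ for all integers $j$ with $0<|j|\le n$.
\end{lemma}

\begin{proof}
Let $A$ and $\bar\mu$ be as in~\eqref{D}. For a ball $B$ disjoint from $A$, put $v_\alpha:=\alpha\1_A+s_0\1_B$. Take $B$ so small that $v_1^{\bar\mu}\in\E$ and $\lambda(\bar\mu B)<m_*$. By Lemma~\ref{basic}(a),(c),
$$K:=\{(\alpha,\mu)\in[0,1]\times(0,\bar\mu]:\ v_\alpha^\mu\notin\E\}$$
is compact. It contains $(1,1)$, and no point with $\alpha=0$ or $\mu=\bar\mu$. Let $\alpha_0$ be the least $\alpha$ occurring in $K$, let $\mu_0$ be the least $\mu$ with $(\alpha_0,\mu)\in K$, and put $w:=v_{\alpha_0}^{\mu_0}$. Then
$$w\notin\E,\qquad w^\mu\in\E\ \text{ for }\mu<1,\qquad w^\mu\notin\I\ \text{ for }\mu\le\bar\mu/\mu_0.$$
The last property holds because otherwise $\alpha_0$ could be decreased, by Lemma~\ref{basic}(a).

Choose $q>1$ with $q^n\le\bar\mu/\mu_0$. Form $w_{\ell,q}$ as in Proposition~\ref{osc}, with $\zeta$ supported in $\mu_0B$. For small $\ell$, it belongs to $\I$. Its dilations are
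$$(w_{\ell,q})^\mu=w^\mu+\zeta^\mu\cos\Big(\frac{x_1}{\mu\ell}\Big)+\frac q{\mu^2}\,(\mu\ell)^2J(\zeta^\mu).$$
If $\mu=q^j$ with $1\le j\le n$, then $q/\mu^2<1$, and Proposition~\ref{osc} applied to $w^\mu$ puts this datum in $\E$ for small $\ell$. If $-n\le j\le-1$, the same conclusion follows from $(w_{\ell,q})^\mu\rightharpoonup w^\mu\in\E$. We fix such an $\ell$ and approximate $w_{\ell,q}$ by a cluster, using Lemma~\ref{basic}(a),(b).
\end{proof}

\begin{proof}[Proof of (i)]
Let $A$ and $\bar\mu$ be as in~\eqref{D}. Suppose that $\delta$ has no reversal of measure at least $m$, where $m>\lambda(A)$. For $k\ge0$, add dust to $A$ to get a set $F_k\in\I$ of measure $\bar\mu^{kN}m$ with $\bar\mu F_k\in\E$. The sets $F_{k+1}$ and $\bar\mu F_k$ have the same measure, so
$$\delta(F_{k+1})\le\delta(\bar\mu F_k)=\delta(F_k).$$
Let $E$ be any set. By (P4), its dilation of measure $\lambda(\bar\mu F_k)$ invades for large $k$. Hence $\delta(E)\le\delta(F_k)\le\delta(F_0)$, and $\delta$ attains its supremum at $F_0$.
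\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Take $q$ and $F$ from Lemma~\ref{window}, and put $A_i:=x_i+q^{-i}F$ for $0\le i\le n$, with points $x_i$ to be chosen. For $0\le j\le n$, one has $q^jA_j\in\I$, and $q^jA_i\in\E$ if $i\ne j$.

For $s\in[-1,1]$, let $A_i(s)$ be the cluster with the same centers as $A_i$ and with radii multiplied by $\eta+(1-\eta)(1+s)/2$. Here $\eta\in(0,1)$ is so small that $\lambda(q^nA_i(-1))<m_*$ for all $i$. Fix any $M>\sum_i\lambda(A_i)$. By Lemma~\ref{basic}(c),(d), we can choose the $x_i$ far apart, and dust $Z$ of measure $M$ far from all the $A_i$, so that
\begin{equation}\label{off}
q^j\Big(A_j(-1)\cup\bigcup_{i\ne j}A_i\cup Z\Big)\in\E\qquad\text{for }0\le j\le n.
\end{equation}
For $y=(y_0,\dots,y_n)\in[-1,1]^{n+1}$, define the cluster
$$E(y):=\bigcup_iA_i(y_i)\cup Z(y),$$
where $Z(y)$ is obtained by multiplying the radii of $Z$ by the common factor in $(0,1)$ for which $\lambda(E(y))=M$. The centers of $E(y)$ are fixed, and its radii are positive and continuous in $y$. By comparison and~\eqref{off},
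\begin{equation}\label{switch}
y_j=1\ \Longrightarrow\ q^jE(y)\in\I,\qquad y_j=-1\ \Longrightarrow\ q^jE(y)\in\E.
\end{equation}
The vertices of the cube give (iii).

For (ii), apply the Borsuk--Ulam theorem to the continuous map $y\mapsto(\delta^k(E(y)))_{1\le k\le n}$ from the boundary of $[-1,1]^{n+1}$ to $\R^n$. It takes equal values at some pair $\pm y$. Exchanging $y$ and $-y$ if needed, we have $y_j=1$ for some $j$. By~\eqref{switch} and scale invariance, $E_1:=q^jE(y)$ and $E_2:=q^jE(-y)$ have the required properties. Their measure is $q^{jN}M\ge M$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $E\in\I$ and $\mu>1$. If $\mu E\notin\I$, removing a small part of $E$ gives~\eqref{D}, by Lemma~\ref{basic}(a) and (P2). So, for every set $E$, the nonempty open set $\{\mu:\mu E\in\I\}$ is a half-line. In other words, $E\in\I$ if and only if $\lambda(E)>m_c(E)$. This is the stated criterion, and it excludes reversals for $\delta_f$. Dust provides sets of any measure in $\E$, so $\delta_f<1$ has supremum~$1$.

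Let $\delta$ be a $d_1$-continuous index without reversal, and suppose $m_c(E)\le m_c(F)$. We must prove that $\delta(E)\le\delta(F)$. After a dilation, $\lambda(F)=m_c(F)$, so $F\notin\I$. Removing from $F$ a part of small measure $\eps$ gives a set in $\E$, by (P2). Adding dust of measure $2\eps$ then gives $F_\eps\in\E$ with $\lambda(F_\eps)>m_c(E)$ and $d_1(F_\eps,F)\le3\eps$. The dilation of $E$ of measure $\lambda(F_\eps)$ invades. Hence $\delta(E)\le\delta(F_\eps)$, and we let $\eps\to0$.
\end{proof}

\subsection{Dilations causing extinction: proof of Theorem~\ref{tgen}}

\begin{lemma}\label{crit}
Let $\psi:\R\to\R$ be smooth and $2\pi$-periodic, with $\langle\psi\rangle=0$ and $0<\theta+\psi<1$. If
$$H:=\int_0^{+\infty}\langle f(\theta+P_t\psi)\rangle\,dt<0,$$
then~\eqref{D} holds in every dimension.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,-H)$. For small $\ell$, let $U$ solve $\partial_tU=\partial_{yy}U+\ell^2f(U)$ with $U(0)=\theta+\beta\ell^2+\psi$. Then $|U(t)-\theta-P_t\psi|\le\ell^2(\beta+Lt)$. At time $T:=\ell^{-1/2}$, this gives
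$$\langle U(T)\rangle=\theta+\beta\ell^2+\ell^2\int_0^T\langle f(U)\rangle\,dt=\theta+\ell^2(\beta+H+o(1)).$$
By Wirtinger's inequality, $\frac d{dt}\langle(\partial_yU)^2\rangle\le-2(1-L\ell^2)\langle(\partial_yU)^2\rangle$. The oscillation of $U(T)$ is therefore $O(e^{-T/2})=o(\ell^2)$, and we can fix $\ell$ such that $\max U(T)<\theta$.

Put $v(x):=\theta+\beta\ell^2+\psi(x_1/\ell)$. Then $S_tv(x)=U(t/\ell^2,x_1/\ell)$ tends to $0$ uniformly, so $v\1_{B_R}\in\E$ for every $R$. On the other hand, fix $\tau>0$ with $L\tau<\beta\ell^2$. As $\mu\to0$, $P_\tau v^\mu\to\theta+\beta\ell^2$ uniformly. By~\eqref{mp}, $\inf S_\tau v^\mu>\theta$ for some $\mu<1$. By~\eqref{mp} again and (P3), $(v\1_{B_R})^\mu\in\I$ for large $R$. Lemma~\ref{basic}(a),(b) provides a set $E\in\E$ with $\mu E\in\I$, which is~\eqref{D}.
\end{proof}

If $f''(\theta)<0$, then $f(\theta+z)<f'(\theta)z$ for small $z\ne0$. The lemma applies with $\psi=r\cos y$ and $r>0$ small.

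For the cubic, $f(\theta+z)=\theta(1-\theta)z+(1-2\theta)z^2-z^3$. Take $\psi=r(\cos y+\cos2y)$, whose range is $[-9r/8,2r]$. One has
$$\langle(P_t\psi)^2\rangle=\frac{r^2}2(e^{-2t}+e^{-8t}),\qquad\langle(P_t\psi)^3\rangle=\frac{3r^3}4e^{-6t},\qquad H=\frac{r^2}{16}\big(5(1-2\theta)-2r\big).$$
If $4/9<\theta<1/2$, we can choose $r$ with $5(1-2\theta)<2r<1-\theta$. Then $9r/8<5/16<\theta$, and the lemma applies.

\emph{Density.} Condition~\eqref{bi} is $C^1$-open among functions vanishing at $0$ and $1$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. As $\eta\to0^+$, the functions
$$f(s)+\chi\Big(\frac{s-\theta}\eta\Big)\big[f'(\theta)(s-\theta)-(s-\theta)^2-f(s)\big]$$
converge to $f$ in $C^1$. They vanish at $\theta$, where their second derivative is $-2$.

\emph{Openness.} Let $f$, $A$ and $\bar\mu$ satisfy~\eqref{D}. Fix $\eps>0$ such that both $f_\pm(s):=f(s)\pm\eps s(1-s)$ satisfy~\eqref{bi}. Every $\tilde f$ in the class~\eqref{bi} that is $C^1$-close to $f$ lies between $f_-$ and $f_+$. So there are $a,\alpha\in(0,1)$ and $R$, independent of $\tilde f$, such that data below $a$ go extinct and data above $\alpha\1_{B_R}$ invade. For $f$, there is $T$ with $\sup S_T\1_{\bar\mu A}<a$ and $\inf_{B_R}S_T\1_A>\alpha$. By continuous dependence, these inequalities persist for $\tilde f$ close to $f$.\qed

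\subsection{Small Allee thresholds: proof of Theorem~\ref{texc}}

As in~\cite{Z}, we trade a dilation of the datum for a multiplication of the reaction term. The comparison will use a nonlinear function of the original solution.

Write $f_\theta$ for $f$, allowing $\theta=0$. Condition~\eqref{bi} holds for small $\theta>0$. Since
$$f_\theta''(s)=(1+\gamma)s^{\gamma-1}\big(\gamma-(2+\gamma)s\big)+2\theta^\gamma,$$
$f_\theta$ is convex on $[0,2b]$, where $b:=\gamma/(4+2\gamma)$. As $|f_\theta|\le1$, Duhamel's formula gives $C_0=C_0(N)$ such that, for all data with values in $[0,1]$,
\begin{equation}\label{grad}
t\,|\nabla S_tv|^2\le C_0\qquad\text{for }0<t\le1.
\end{equation}

\emph{Step 1: non-invading solutions are small.} We show that, for small $\theta$,
\begin{equation}\label{small}
v\in X\setminus\I\quad\Longrightarrow\quad S_tv\le b/2\ \text{ for all }t\ge1.
\end{equation}
If $S_tv$ exceeds $b/2$ somewhere, with $t\ge1$, then by~\eqref{grad} it lies above a translate of $v_0:=(b/4)\1_{B_r}$, where $r:=b/(4\sqrt{C_0})$. It suffices to prove that $v_0\in\I$.

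The function $f_0$ is positive in $(0,1)$, and $\liminf_{s\to0}f_0(s)/s^{1+2/N}>0$. Under these conditions, every nonzero solution tends to $1$ locally uniformly, by the hair-trigger effect~\cite[Theorem~3.1]{AW}. Fix $\theta_1>0$ small, and take $\alpha<1$ and $R$ as in (P3) for $f_{\theta_1}$. The solution issued from $v_0$ with reaction $f_0$ exceeds $\alpha$ on $\overline{B_R}$ at some time. By continuous dependence, so does the one with reaction $f_\theta$, for small $\theta$. It then invades, because $f_\theta\ge f_{\theta_1}$.

\emph{Step 2: an auxiliary flow.} Assume $2\theta<b$. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,b]$, positive on $[0,2b)$ and zero on $[2b,1]$. Let $p$ be the affine function tangent to $f$ at $2\theta$. By convexity, it is positive on $[2\theta,1]$. Define $g\in C^1([0,1])$ by
$$g:=f\ \text{ on }[0,2\theta],\qquad g:=\chi p\ \text{ on }[2\theta,1].$$
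Then $g$ is convex on $[0,b]$. The function $f'p-fp'$ vanishes at $2\theta$, and its derivative $f''p$ is nonnegative on $[2\theta,2b]$. Hence $g/f$ is nonincreasing on $(\theta,1)$, and $g\le f$ on $[0,1]$. Furthermore,
$$\omega:=\|g'\|_{L^\infty(0,1)}+\|g\|_{C^2([b,1])}\to0\quad\text{as }\theta\to0.$$
With $c:=\frac12\min_{[b,2b]}f_0>0$, we can therefore fix $\theta$ so small that~\eqref{small} holds and
\begin{equation}\label{choice}
f-g\ge c\ \text{ on }[b,2b],\qquad C_0\,\omega\,e^{2\omega}\le c.
\end{equation}

Let $Q(\tau,s)$ solve $\partial_\tau Q=g(Q)$ with $Q(0,s)=s$. Its derivatives in $s\in(0,1)$ satisfy
$$Q_s=\exp\int_0^\tau g'(Q),\qquad Q_s\,g(s)=g(Q),\qquad Q_{ss}=Q_s\int_0^\tau g''(Q)\,Q_s.$$
Although $g''$ jumps at $2\theta$, the function $Q_{ss}$ is continuous. This follows from the second identity where $g(s)\ne0$, and from the smoothness of $g$ near its zeros in $(0,1)$. For $\tau\ge0$,
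\begin{equation}\label{flow}
Q_s\,f(s)\le f(Q).
\end{equation}
Indeed, equality holds if $s\le\theta$ or $s\ge2b$. If $\theta<s<2b$, then $s\le Q<2b$, and~\eqref{flow} follows from $Q_s=g(Q)/g(s)$ and the monotonicity of $g/f$.

\emph{Step 3: a subsolution.} By iteration, it suffices to prove~\eqref{mono} when $\mu^2=1+\eps$ with $0<\eps\le1$. Suppose that $v\notin\E$ and $v^\mu\notin\I$. Put
$$u(t,x):=S_tv(x),\qquad\tilde u(t,x):=(S_{\mu^2t}v^\mu)(\mu x),\qquad\underline u(t,x):=Q(\eps t,u(t,x)).$$
All three functions have initial datum $v$. The function $\tilde u$ solves $\partial_t\tilde u=\Delta\tilde u+(1+\eps)f(\tilde u)$, and $\tilde u\le b/2$ for $t\ge1$ by~\eqref{small}. From~\eqref{flow},
\begin{equation}\label{sub}
\partial_t\underline u-\Delta\underline u-(1+\eps)f(\underline u)\le-\eps\,(f-g)(\underline u)-Q_{ss}(\eps t,u)\,|\nabla u|^2.
\end{equation}
Where $\underline u\le b$ or $\underline u\ge2b$, one has $Q_{ss}(\eps t,u)\ge0$, so the right-hand side is nonpositive. Where $b<\underline u<2b$ and $t\le1$, we use $Q_{ss}(\eps t,u)\ge-\omega e^{2\omega}\eps t$. By~\eqref{grad} and~\eqref{choice}, the right-hand side of~\eqref{sub} is again nonpositive.

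Thus $\underline u\le\tilde u$ for $t\le1$. For $t\ge1$, $\underline u$ remains a subsolution as long as $\sup\underline u(t,\cdot)\le b$, and during that time $\underline u\le\tilde u\le b/2$. By continuity, $\underline u\le b/2$ for all $t\ge1$.

However, a positive steady state vanishing at infinity exceeds $\theta$ somewhere, since it cannot be subharmonic. As $v\notin\E$, (P1) gives $x_0$ and $s_1\in(\theta,2b)$ with $u(t,x_0)\ge s_1$ for large $t$. Then $\underline u(t,x_0)\ge Q(\eps t,s_1)\to2b$. This contradiction proves~\eqref{mono}.

\emph{Step 4: the indices.} For a set $E$, the factors $\mu$ with $\mu E\in\E$ and those with $\mu E\in\I$ form two nonempty open sets. By~\eqref{mono}, they are separated by a single value. Applying Lemma~\ref{basic}(a) to dilations on both sides of this value shows that $m_c$, and hence $\delta_f$, is $d_1$-continuous.

Let $M>\lambda(B_{R_1})$. By~\cite[Proposition~3.4]{AHR}, there is $\eta>0$ such that every set of measure $M$ with $\delta_1\le\eta$ invades. So $m_c(E)>M$ implies $\delta_1(E)>\eta$. The index
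$$\delta(E):=\min\Big(1,\frac{\delta_1(E)}\eta\Big)\Big(1-\frac M{2\max(M,m_c(E))}\Big)$$
is $d_1$-continuous and invariant under rigid motions, ranges in $[0,1)$, and vanishes exactly on balls. It is at most $1/2$ if $m_c(E)\le M$, and equals $1-M/(2m_c(E))$ otherwise. Its supremum is therefore $1$. Finally, a set with $\lambda(E)>M$ invades if and only if $\delta(E)<1-M/(2\lambda(E))$, so $\delta$ has no reversal of measure larger than $M$.\qed

\end{document}
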